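\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qpp}{\mathbb Q_{p^2}}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\mathbf k}
\newcommand{\mE}{\mathfrak m_E}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\om}{\tilde{\omega}}
\newcommand{\omt}{\tilde{\omega}_2}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Rcr}{R^{\mathrm{cr}}}
\newcommand{\mugal}{\mu_{\mathrm{gal}}}
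\newcommand{\muaut}{\mu_{\mathrm{aut}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the Conrad--Diamond--Taylor Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for every odd prime $p$, of Savitt's theorem on the
tamely potentially Barsotti--Tate deformation rings of two-dimensional
representations of $G_{\Qp}$ with trivial endomorphisms. Over a Kummer tower,
all the lattices concerned are solution spaces of one second-order Frobenius
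equation. We find its periods by multiplying $2\times2$ matrices, and its
reductions by comparing valuations. The Breuil--M\'ezard conjecture for tame
types in weight two follows.
\end{abstract}
\maketitle

\section{Introduction}

Conrad, Diamond, and Taylor \cite{CDT} predicted the size of the local
deformation rings that govern modularity lifting for tamely potentially
Barsotti--Tate representations. Their prediction became part of the
multiplicity conjecture of Breuil and M\'ezard \cite{BM}, and was then proved
by Savitt \cite{Sav}. This article gives a simpler proof of Savitt's theorem.

Here is the setting. Let $p$ be an odd prime, $G$ the absolute Galois group of
$\Qp$, and $I_p$ its inertia group. Let $E/\Qp$ be finite, with integers $\OO$,
maximal ideal $\mE=(\pi_E)$, and residue field $\kk$. We write $\epsilon$ for
the cyclotomic character, of Hodge--Tate weight $1$, and $\omega,\omega_2$ for
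the fundamental characters of niveau one and two, with Teichm\"uller lifts
$\om,\omt$. The unramified character $\lambda_c$ sends arithmetic Frobenius
to~$c$.

Fix a continuous $\rhobar:G\to\GL_2(\kk)$ with trivial endomorphisms, that is,
$\End_G\rhobar=\kk$. It is either absolutely irreducible or a nonsplit extension
of two distinct characters, and such an extension stays nonsplit on $I_p$. We
call it \emph{tr\`es ramifi\'e} if it is a twist of an extension
$\smat{\omega}{*}{0}{1}$ whose class in
$H^1(G,\kk(\omega))=\kk\otimes\Qp^\times$ lies outside the line
$\kk\otimes\Zp^\times$. All other extensions are \emph{peu ramifi\'e}.
Restrictions to $I_p$ are taken over an algebraic closure of the coefficient
field.

A deformation of $\rhobar$ to the integers of a finite extension of $E$ has
\emph{type $\tau$} if it is potentially semistable with Hodge--Tate weights
$(0,1)$, its Weil--Deligne representation restricts to $\tau$ on $I_p$, and its
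determinant is $\epsilon$ times the Teichm\"uller lift of
$\omega^{-1}\det\rhobar$. Let $R(2,\tau,\rhobar)$ be the quotient of the
universal deformation ring by the intersection of the primes defined by these
deformations. Let $\mugal(2,\tau,\rhobar)$ be the Hilbert--Samuel multiplicity
of $R(2,\tau,\rhobar)\otimes_\OO\kk$. The representation theory of
$\GL_2(\Zp)$ supplies a second integer $\muaut(2,\tau,\rhobar)$, recalled in
Section \ref{sec:mult}. In weight two, the conjecture reads as follows.

\begin{conj}[\cite{BM}, Conj. 2.3.1.1]\label{conj}
One has $\mugal(2,\tau,\rhobar)=\muaut(2,\tau,\rhobar)$ whenever $\det\tau$ is
tame.
\end{conj}

\begin{thm}\label{main}
Conjecture \ref{conj} is true for every tame type $\tau$.
\end{thm}

This is due to Breuil and M\'ezard for scalar $\tau$, and to Savitt otherwise.
We prove both cases. In the nonscalar case we determine the rings themselves,
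as in \cite[Ths. 6.22, 6.23]{Sav}, with no hypothesis on $E$.

\begin{thm}\label{main-ps}
Let $\tau=\om^i\oplus\om^j$ be nonscalar. Put $n=1+\{j-i\}+(p+1)i$, where
braces denote the least nonnegative residue modulo $p-1$.
\begin{enumerate}
\item If $\rhobar|_{I_p}$ is $\smat{\omega^{1+i}}{*}{0}{\omega^j}$ or
$\smat{\omega^{1+j}}{*}{0}{\omega^i}$, then $R(2,\tau,\rhobar)\cong\OO[[X]]$
and $\mugal=1$.
\item If $\rhobar|_{I_p}\cong\omega_2^n\oplus\omega_2^{pn}$, then
$R(2,\tau,\rhobar)\cong\OO[[X_1,X_2]]/(X_1X_2-p)$ and $\mugal=2$.
\item In all other cases $R(2,\tau,\rhobar)=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main-cusp}
Let $\tau=\omt^m\oplus\omt^{pm}$, where $m=i+(p+1)j$ and $1\le i\le p$. Then
$R(2,\tau,\rhobar)\cong\OO[[X]]$ and $\mugal=1$ if $\rhobar$ is not tr\`es
ramifi\'e and $\rhobar|_{I_p}$ is one of
\[
\mat{\omega^{i+j}}{*}{0}{\omega^{1+j}},\quad
\mat{\omega^{1+j}}{*}{0}{\omega^{i+j}},\quad
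\omega_2^{p+m}\oplus\omega_2^{1+pm},\quad
\omega_2^{1+m}\oplus\omega_2^{p(1+m)}.
\]
In all other cases $R(2,\tau,\rhobar)=0$.
\end{thm}

The ramification condition matters only for the first matrix when $i=2$ and for
the second when $i=p-1$. Combined with \cite[Th. 1.4.1]{BCDT}, these results
give the modularity lifting theorem \cite[Th. 1.6]{Sav}.

Savitt's proof extends the theory of strongly divisible modules to allow
descent data and coefficients. It constructs six families of them over divided
power rings, and finds their reductions and tangent spaces by calculating with
Breuil modules. Later approaches are of two kinds. Much more general
multiplicity formulas have been obtained from the $p$-adic local Langlands
correspondence or from patching \cite{KisFM,Pas,GK}. The rings have also been
computed, over unramified extensions of $\Qp$ as well, by putting Breuil--Kisin
modules into normal form and controlling the passage to \'etale
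$\varphi$-modules. See \cite{CDM} for irreducible $\rhobar$ and \cite{LMM} in
general; both exclude $p=3$.

Our proof classifies no integral objects. We start from the single equation
\begin{equation}\label{eq}
\varphi^2X-(x+yv^a)\,\varphi X+wv^a(v+p)\,X=0 ,
\end{equation}
where $v=[(-p)^\flat]$. We take $xy=pw$ for principal series types and $x=0$
for the others. Computing its periods shows that it accounts for every
representation we need. Trivial endomorphisms then force it to account for
every lattice. Nonsplitness and injectivity on tangent spaces both come from
one observation: a valuation with $p$ in its denominator forces wild
ramification.

The main outside inputs are the theorem of Colmez and Fontaine, Fontaine's
theory of \'etale $\varphi$-modules, and a ramification bound. The last is our
only use of finite flat group schemes.

Several ideas are borrowed. Comparing a deformation ring with an explicit
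family is the strategy of \cite{BM,Sav}, and \cite{CDM} does so over the Kummer
tower. These are the closest precedents, and the matrices $A$ of Section
\ref{sec:periods} are Breuil--Kisin matrices of the kind found in
\cite{CDM,LMM}. Writing down a family first and identifying its filtered
modules afterwards is the method of \cite{BLZ,BL}; for $a=0$, equation
\eqref{eq} corresponds to a companion matrix like those of \cite{BL}. The limit
that computes the periods is Dwork's trick, as in \cite[Lem. 1.2.6]{KisCrys},
and resembles the period map of \cite{GH}. Full faithfulness of restriction to
the Kummer tower for finite flat representations is due to Breuil \cite{Bre02},
and deducing it from a ramification bound is a known device (cf. \cite{Abr}).

Section \ref{sec:fil} lists the filtered modules, and Section \ref{sec:kummer}
passes to the Kummer tower. Section \ref{sec:eq} contains the calculations with
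\eqref{eq}. The theorems are deduced in Section \ref{sec:def}.

\section{Tame types and filtered modules}\label{sec:fil}

\subsection{Presentations and shapes}
We first index the tame types in a uniform way.

\begin{defn}
A \emph{presentation} of a tame type $\tau$ is a pair
$(a,t)\in\Z\times\Z/(p-1)\Z$ for which one of the following holds.
\begin{itemize}
\item (ps): $\tau\cong\om^t\otimes(1\oplus\om^a)$ and $1\le a\le p-2$.
\item (cusp): $\tau\cong\om^t\otimes(\omt^a\oplus\omt^{pa})$ and $1\le a\le p-1$.
\item (scal): $\tau\cong\om^t\oplus\om^t$ and $a=0$.
\end{itemize}
We say that $\rhobar$ has \emph{shape} $(a,t)$ if it is not tr\`es ramifi\'e and
\[
\omega^{-t}\otimes\rhobar|_{I_p}\ \cong\ \mat{\omega}{*}{0}{\omega^a}
\quad\text{or}\quad \omega_2^{a+1}\oplus\omega_2^{p(a+1)} .
\]
\end{defn}

The type in Theorem \ref{main-ps} has the presentations $(\{j-i\},i)$ and
$(\{i-j\},j)$. For the type in Theorem \ref{main-cusp}, the exponents $m$ and
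$pm$ give $(i,j)$ and $(p+1-i,i+j-1)$, except that a pair with first entry $p$
is discarded. So a cuspidal type has either one presentation, with $a=1$, or
two, both with $a\ge2$.

The representations to which Theorems \ref{main-ps} and \ref{main-cusp} assign
a nonzero ring are exactly those having a presentation of $\tau$ as a shape.
A discarded pair would add nothing: its triangular form is that of the
remaining pair, and its diagonal form is scalar, which $\rhobar|_{I_p}$ cannot be.

\begin{lemma}\label{unique}
Let $(a,t)\ne(a',t')$ be presentations of $\tau$, and let $\rhobar$ have shape
$(a,t)$. Then $\rhobar$ has shape $(a',t')$ if and only if it is irreducible
and we are in case \textup{(ps)}.
\end{lemma}

\begin{proof}
We have $t\neq t'$, and a reducible $\rhobar$ determines $t$ through its
subcharacter. Let $\rhobar$ be irreducible. In case (ps),
$(a',t')=(p-1-a,t+a)$ and
$\omega^{t'}\omega_2^{a'+1}=\omega^t\omega_2^{p(a+1)}$. In case (cusp), the two
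sets of exponents are $\{m+1,pm+p\}$ and $\{pm+1,m+p\}$, which are disjoint
modulo $p^2-1$.
\end{proof}

\subsection{Filtered modules}
The classification below is standard (cf. \cite[Sec. 2.2]{Sav}); we derive it
in the coordinates we need. Put $e=p^2-1$, choose $\varpi$ with $\varpi^e=-p$,
and set
\[
F=\Qpp(\varpi),\qquad \kappa(g)=g(\varpi)/\varpi\in\Qpp\quad(g\in G).
\]
Thus $\kappa|_{I_p}=\omt$ and $\kappa^{p+1}=\om$. In tensor products such as
$E\otimes\Bcris$ or $E\otimes\Cp$, the elements $\kappa(g)$ and $\varpi$ belong
to the second factor. The group $G$, the Frobenius $\varphi$, and Fontaine's map
$\theta:B_{\mathrm{dR}}^+\to\Cp$ act on that factor.

Fix $w\in\OO^\times$ and a type $\tau$ with presentation $(a,0)$. Put
$(m_1,m_2)=(0,(p+1)a)$ in case (ps), and $(m_1,m_2)=(a,pa)$ otherwise. Let
$\Phi\in\GL_2(E)$ satisfy $\Phi_{rs}=0$ unless $pm_r\equiv m_s\pmod e$. Let
$\ell\subset E^2$ be a line, the kernel of a row vector $(c_1,c_2)$. Define
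$D(\Phi,\ell)$ to be the free $(E\otimes\Qpp)$-module on $d_1,d_2$ with
\[
\varphi(d_r)=\sum_s\Phi_{rs}d_s,\qquad
g(d_r)=\kappa(g)^{-m_r}d_r\quad(g\in\Gal(F/\Qp)).
\]
Its filtration over $F$ has jumps $0$ and $1$, with $\Fil^1$ generated by
$\sum_r c_r\varpi^{m_r}d_r$.

Fontaine's contravariant functor sends $D(\Phi,\ell)$ to the space
$V(\Phi,\ell)$ of columns $Z\in(E\otimes\Fil^0\Bcris)^2$ such that
\begin{equation}\label{V}
\varphi Z=\Phi Z,\qquad
\bigl(\varpi^{m_1}\theta(Z_1),\,\varpi^{m_2}\theta(Z_2)\bigr)\in\ell\otimes\Cp .
\end{equation}
The action of $G$ is
\begin{equation}\label{action}
(g*Z)_r=\kappa(g)^{m_r}g(Z_r).
\end{equation}

\begin{prop}\label{list}
Consider the following pairs $(\Phi,\ell)$, in which $x,y\in\OO$.
\begin{itemize}
\item \textup{(ps):} $\Phi=\diag(x,y)$ with $xy=pw$, and $\ell$ is not a
coordinate axis.
\item \textup{(cusp):} $\Phi=\smat{0}{1}{-pw}{0}$, and $\ell$ is arbitrary.
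\item \textup{(scal):} $\Phi=\smat{0}{1}{-pw}{y}$, and $\Phi\ell\ne\ell$.
\end{itemize}
\begin{enumerate}
\item Each $V(\Phi,\ell)$ is two-dimensional and crystalline over $F$, with
Hodge--Tate weights $(0,1)$, type $\tau$, and determinant
$\epsilon\om^a\lambda_w$. Every indecomposable potentially crystalline
representation with these invariants occurs.
\item In cases \textup{(ps)} and \textup{(scal)}, the representation is
independent of $\ell$. Denote it by $V_a(x,y)$, with $x=0$ in case
\textup{(scal)}. If $y$ is a unit, it has a quotient $\om^a\lambda_{y'}$ with
$y'\equiv y\pmod{\mE}$. In case \textup{(ps)},
$V_a(x,y)\cong\om^a\otimes V_{p-1-a}(y,x)$.
\item In case \textup{(cusp)}, write $V_a[\alpha:\beta]$ for the representation
with $\ell=E\cdot(\alpha,-pw\beta)$. If $a\ge2$, then
$V_a[\alpha:\beta]\cong\om^{a-1}\otimes V_{p+1-a}[w\beta:\alpha]$.
\end{enumerate}
\end{prop}

\begin{proof}
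A potentially crystalline $V$ of type $\tau$ is crystalline over $F$, since
$\tau$ is trivial on the inertia group of $F$. Put
$D=\Hom_{E[G_F]}(V,E\otimes\Bcris)$, and let $D_n$ be the part on which inertia
acts by $\kappa^{-n}$. It is stable under $\Gal(F/\Qp)$, and
$\varphi D_n=D_{pn}$. Galois descent for $F/\Qp(\varpi)$, applied to each
$D_n$, gives a basis $d_1,d_2$ as above. Likewise $\Fil^1$ descends to a line in
the space of Galois invariants $E\varpi^{m_1}d_1\oplus E\varpi^{m_2}d_2$.
Hence $D=D(\Phi,\ell)$ for some pair. Here $\Phi$ is diagonal in case (ps), and
in case (cusp) we may take $d_2=\varphi d_1$. The condition on the determinant
is $\det\Phi=pw$.

Weak admissibility may be tested on submodules stable under $E$ and
$\Gal(F/\Qp)$, because the Harder--Narasimhan filtration is canonical. In case
(cusp) there is no such submodule of rank one. In case (ps) they are spanned by
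$d_1$ or $d_2$, and in case (scal) by eigenvectors of $\varphi$. The condition
is that the eigenvalue lie in $\OO$, and in $p\OO$ if the submodule spans
$\Fil^1$. In the last event the other eigenvalue is a unit and $D$ decomposes.
Excluding this gives the stated conditions on $\ell$. In case (scal), $\Phi$
then has a cyclic vector and integral eigenvalues, so it can be put in the
stated form. Weakly admissible modules are admissible \cite{CF}, and (1)
follows.

In (2), the changes of basis preserving $\Phi$ and the Galois action permute
the allowed lines transitively. The quotient comes from the eigenline with unit
eigenvalue, and the last isomorphism from exchanging $d_1$ and $d_2$. The
isomorphism in (3) is $(Z_1,Z_2)\mapsto(Z_2,-pwZ_1)$.
\end{proof}

\section{Galois lattices and the Kummer tower}\label{sec:kummer}

Choose $\varpi_n$ with $\varpi_0=\varpi$ and $\varpi_{n+1}^p=\varpi_n$. Then
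$\pi_n=\varpi_n^e$ is a $p^n$th root of $-p$. Let $H\subset G$ be the subgroup
fixing every $\pi_n$. Let $J=G_F^{pe/(p-1)}$ be the ramification group in
Serre's upper numbering; it is a normal pro-$p$ subgroup of $G$, contained in
$I_p$. We use two theorems.
\begin{itemize}
\item Every stable lattice in a crystalline representation of $G_F$ with
Hodge--Tate weights in $\{0,1\}$ is the Tate module of a $p$-divisible group
over $\OO_F$ (\cite[Th. 5.3.2]{Bre00}, with \cite[Sec. 2.3]{Ray}).
\item If $r>pe/(p-1)-1$, then $G_F^r$ acts trivially on the points of any
finite flat commutative $\OO_F$-group scheme killed by $p$
(\cite[Th. A]{Fon85}, where the numbering is shifted by one).
\end{itemize}

\begin{lemma}\label{kummer}
\begin{enumerate}
\item We have $G=JH$. So restricting representations of $G/J$ to $H$ changes
neither their morphisms nor their subrepresentations.
\item An extension $\smat{\omega}{*}{0}{1}$ is trivial on $J$ if and only if it
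is peu ramifi\'e.
\item Let $V$ be a representation of $G$, of any dimension, that is crystalline
over $F$ with Hodge--Tate weights in $\{0,1\}$. Then every $H$-stable lattice
$T\subset V$ is $G$-stable, and $J$ acts trivially on $T/pT$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $F$ contains $\zeta_p$, so $F(\pi_1)=F(\varpi_1)$ is cyclic of degree
$p$ over $F$. A generator multiplies the uniformizer $\varpi_1$ by $\zeta_p$,
so the unique ramification break is $pe/(p-1)$. Hence $J$ moves $\pi_1$, and
$-p$ is not a $p$th power in the fixed field of $J$. As $p$ is odd,
$X^{p^n}+p$ is irreducible over that field \cite[VI, Th. 9.1]{Lang}. Thus $J$
is transitive on its roots for every $n$, and (1) follows by compactness.

The Kummer classes of $1+p$ and $-p$ form a basis of $H^1(G,\kk(\omega))$. The
first is finite flat, so it vanishes on $J$. We have just seen that the second
does not. This proves (2).

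In (3), the two theorems show that $J$ acts trivially on $T'/pT'$ for every
$G$-stable lattice $T'$. Take $T'$ minimal among those containing $T$. By (1),
$T+pT'$ is $G$-stable, so it equals $T'$. Nakayama's lemma gives $T=T'$.
\end{proof}

\section{A Frobenius equation}\label{sec:eq}

Let $\Cp^\flat$ be the tilt of $\Cp$, and let
$\Ainf=W(\OO_{\Cp^\flat})\subset W(\Cp^\flat)$. Put $u=[(\varpi_n)_n]$ and
$v=u^e$. Then
\[
\varphi(u)=u^p,\qquad\theta(u)=\varpi,\qquad h(u)=\kappa(h)u\quad(h\in H).
\]
Let $\Lambda$ be a complete local noetherian $\OO$-algebra with finite residue
field.

\begin{defn}
For $0\le a\le p-1$ and $x,y\in\Lambda$, let $U_a(x,y)$ be the module of
solutions $X\in\Lambda\widehat\otimes_{\Zp}W(\Cp^\flat)$ of \eqref{eq}.
\end{defn}

The element $v^a(v+p)$ is a unit in the $p$-adic completion of $\Zp((v))$, so
the companion matrix of \eqref{eq} defines an \'etale $\varphi$-module. By
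Fontaine's theory (\cite[A.1.2]{Fon90}; see \cite[Lem. 1.2.7]{KisMod} for
coefficients), $U_a(x,y)$ is free of rank two over $\Lambda$, carries a
continuous action of $H$, and commutes with change of $\Lambda$. If $\Lambda$
is a finite $\kk$-algebra, the solutions lie in
$\Lambda\otimes\F_p((v))^{\mathrm{sep}}$, and $H$ acts as the absolute Galois
group of $\F_p((v))$ \cite{Win}.

For $X\in\kk\otimes\Cp^\flat$, let $\val X$ be the least valuation of its
coordinates in an $\F_p$-basis of $\kk$, normalized by $\val v=1$. For a vector,
take the minimum over its entries. Then $\val\varphi X=p\val X$, and
multiplication by an element of $v^c\kk[[v]]^\times$ adds $c$ to $\val X$.

\subsection{Periods}\label{sec:periods}
We first take $\Lambda=\OO$ and identify $U_a(x,y)[1/p]$. The result applies
equally over finite extensions of $E$, with the same series $P_a,Q_a$. A bar
denotes reduction modulo the maximal ideal.

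\begin{prop}\label{periods}
\begin{enumerate}
\item In cases \textup{(ps)} and \textup{(scal)}, let $x,y$ be as in Proposition
\ref{list}(2). Assume that $\bar x=0$, and that $\bar y^2\ne\bar w$ if $a=1$.
Then $U_a(x,y)[1/p]\cong V_a(x,y)|_H$.
\item In case \textup{(cusp)}, there are restricted power series
$P_a,Q_a\in\OO\langle y\rangle$ with
\[
P_a\equiv y,\qquad Q_a\equiv1+(-p)^{a-1}y^2/w\pmod p,
\]
such that $U_a(0,y)[1/p]\cong V_a[P_a(y):Q_a(y)]|_H$ for all $y\in\OO$.
\end{enumerate}
\end{prop}

\begin{proof}
To a solution $X$ attach the column
$Y=\bigl(u^{-m_1}X,\ u^{-m_2}(\varphi X-xX)\bigr)$. The group $H$ acts on these
columns by \eqref{action}. Equation \eqref{eq} becomes $\varphi Y=AY$, where
\[
A=\mat{x}{u^{(p+1)a}}{-wu^{e-(p+1)a}}{y}
\quad\text{or}\quad
A=\mat{0}{1}{-w(v+p)}{yu^{(p-1)a}},
\]
the first in case (ps) and the second otherwise. In every case
$A|_{u=0}=\Phi$ and $\det A=w(v+p)$.

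We claim that $Y$ is integral, meaning that its entries lie in
$\OO\otimes\Ainf$. Suppose that $Y=Y'+\pi_E^nY''$ with $Y'$ integral. Then
$\varphi Y''-AY''$ is integral. If $\val\overline{Y''}$ were negative, the
reduction of this vector would have valuation $p\val\overline{Y''}<0$. So we
may replace $n$ by $n+1$, and the claim follows by completeness.

Now put $Z^{(n)}=\Phi^{-n}\varphi^nY$. Then $Z^{(n+1)}=M_nZ^{(n)}$, where
\[
M_n=\Phi^{-n}\varphi^n(\Phi^{-1}A)\,\Phi^n\ \in\
1+p^{-n-1}u^{p^n}\mathrm{Mat}_2(\OO[u]).
\]
Since $v^p\in pA_{\mathrm{cris}}$, the $M_n$ tend to $1$ over the Banach algebra
$E\otimes\Bcris^+$. Therefore
\[
Z=\lim_nZ^{(n)}=(\cdots M_2M_1M_0)\,Y
\]
exists and satisfies $\varphi Z=\Phi Z$. The map $X\mapsto Z$ is
$H$-equivariant, because $\Phi^{-1}\varphi$ commutes with \eqref{action}. It is
injective, because the infinite product has determinant
$\prod_{n\ge0}(1+v^{p^n}/p)$, a nonzero element of the domain $\Bcris^+$.

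It remains to show that $Z$ satisfies \eqref{V} for a suitable line $\ell$ as
in Proposition \ref{list}; the injection is then an isomorphism by dimension.
In each case we choose a diagonal matrix $\Delta$ so that
$L_n=\Delta^{-1}\theta(M_n)\Delta$ has entries in $\OO$. The image of $L_0$ is
spanned by one column $\nu$. So $\theta(Z)$ is a multiple of
$\Delta\binom PQ$, where $\binom PQ=\cdots L_2L_1\nu$.

\emph{Case} (ps). Take $\Delta=\diag(\varpi^{(p+1)a}/x,1)$, and put
$q_n=(p^n-1)/(p-1)$. Using $xy=pw$, we find
\[
L_n=\mat{1}{(-p)^{aq_n}(y/x)^n}{(-p)^{(p-1-a)q_n}(x/y)^n}{1}.
\]
Thus $\nu=\binom11$. For $n\ge2$ we have $q_n>n$, so $L_n\equiv1\pmod p$. Hence
\[
P\equiv1-(-p)^{a-1}y^2/w,\qquad Q\equiv1-(-p)^{p-2-a}x^2/w\pmod p .
\]
Both are units by hypothesis, so $\ell=E\cdot(P,xQ)$ is not a coordinate axis.

\emph{Case} (scal). Here $\Phi^{-1}A=\diag(1+v/p,1)$, and we take $\Delta=1$.
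Then $\nu=\binom01$ and $L_n\equiv1\pmod{p^{p^n-1-n}}$. So
$(P,Q)\equiv(0,1)\pmod p$, and $\ell=E\cdot(P,Q)$ is not stable under $\Phi$.

\emph{Case} (cusp). Here
$\Phi^{-1}A=\smat{1+v/p}{-yu^{(p-1)a}/(pw)}{0}{1}$ and $\Phi^2=-pw$. Put
$s=\varpi^{(p-1)a}$, so that $s^{p+1}=(-p)^a$, and take
$\Delta=\diag(-s/(pw),1)$. For even and odd $n$ respectively,
\[
L_n=\mat{1-p^{p^n-1}}{ys^{p^n-1}}{0}{1},\qquad
L_n=\mat{1}{0}{-ys^{p^n+1}/(pw)}{1-p^{p^n-1}}.
\]
The exponents of $s$ are multiples of $p+1$. So the $L_n$ have entries in
$\OO[y]$, tend to $1$, and are congruent to $1$ modulo $p$ for $n\ge2$. Finally,
$\nu=\binom y1$ and $L_1\equiv\smat{1}{0}{(-p)^{a-1}y/w}{1}\pmod p$. This gives
the stated congruences. In particular $(P,Q)\ne(0,0)$, and
$\ell=E\cdot(P,-pwQ)$.
\end{proof}

\subsection{Reductions and first-order deformations}
We now work over $\kk$ and over the dual numbers $\kk[\delta]$, and write $w$
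for $\bar w$. Let $X\in\kk\otimes\Cp^\flat$ and $\gamma\in v^c\kk[[v]]^\times$,
and put $X'=\varphi^nX-\gamma X$. Then
\begin{equation}\label{newton}
\val X'<\frac{cp^n}{p^n-1}\quad\Longrightarrow\quad\val X=p^{-n}\val X' .
\end{equation}
Indeed, the hypothesis forces $\val X<c/(p^n-1)$, and then $\varphi^nX$ has
smaller valuation than $\gamma X$.

\begin{prop}\label{red}
Let $y\in\kk^\times$.
\begin{enumerate}
\item $U_a(0,y)$ is a nonsplit extension with subcharacter
$\omega\lambda_{w/y}$ and quotient $\omega^a\lambda_y$.
\item If these characters differ and $\eta\in\kk^\times$, then
$U_a(0,y+\eta\delta)$ is a nontrivial deformation of $U_a(0,y)$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $y$ be any unit of $\Lambda=\kk$ or $\kk[\delta]$. As $a<p$,
successive approximation gives $f\in y+v\Lambda[[v]]$ with
$f=y-wv^{p-a}/\varphi(f)$. Then
\[
\varphi^2-yv^a\varphi+wv^{a+1}=(\varphi-v^af)\circ(\varphi-wv/f).
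\]
For $\gamma\in\Lambda[[v]]^\times$, the kernel of $\varphi-v^c\gamma$ is the
character $\omega^c\lambda_{\gamma(0)}$. Indeed, it consists of the elements
$b\,u^{(p+1)c}\prod_{n\ge0}\varphi^n(\gamma(0)/\gamma)$ with
$b\in\Lambda\otimes\Fpbar$ and $\varphi b=\gamma(0)b$. Counting elements, we
obtain an exact sequence
\[
0\to\omega\lambda_{w/y}\to U_a(0,y)\xrightarrow{\ \varphi-wv/f\ }
\omega^a\lambda_y\to0 .
\]

Suppose that $\Lambda=\kk$ and that the sequence splits. Then the solutions are
defined over an extension of $\F_p((v))$ of degree prime to $p$, where
valuations lie in $\Z_{(p)}$. Take a solution $X$ with nonzero image. That image
has valuation $a/(p-1)$, so $\val X=a/(p(p-1))$ by \eqref{newton}. This is a
contradiction unless $a=0$. In that case $\varphi(\varphi X-yX)=-wvX$ gives
$\val(\varphi X-yX)=1/p$, again a contradiction.

By the exact sequence over $\kk[\delta]$, the $\kk[H]$-module
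$U_a(0,y+\eta\delta)$ contains a nonsplit extension of $\omega\lambda_{w/y}$ by
itself. When the two characters differ, $U_a(0,y)^{\oplus2}$ contains no such
extension. This proves (2).
\end{proof}

\begin{prop}\label{irr}
\begin{enumerate}
\item $U_a(0,0)$ is absolutely irreducible, and $H\cap I_p$ acts on it by
$\omega_2^{a+1}\oplus\omega_2^{p(a+1)}$.
\item Let $(\xi,\eta)\in\kk^2$ be nonzero, with $\xi=0$ unless $1\le a\le p-2$.
Then $U_a(\xi\delta,\eta\delta)$ is a nontrivial deformation of $U_a(0,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
The solutions of $\varphi^2X=-wv^{a+1}X$ are the elements $bu^{a+1}$ with
$b\in\kk\otimes\Fpbar$ and $\varphi^2b=-wb$. They form a free
$(\kk\otimes\F_{p^2})$-module of rank one, on which inertia acts by
$\kappa^{a+1}$. Since $p+1\nmid a+1$, this proves (1).

These solutions lie in $\kk\otimes\F_q((u))$ for some $q$. If the deformation in
(2) is trivial, its solutions are defined over $\F_q((u))$ too. Take one,
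$X_0+\delta X_1$, with $X_0\ne0$. Then
\[
\varphi^2X_1+wv^{a+1}X_1=(\xi+\eta v^a)\,\varphi X_0 .
\]
The right side has valuation $n/e$, where $n=p(a+1)$ if $\xi\ne0$, and
$n=p^2a+(p-1)a+p$ if $\xi=0$. In both cases $n<p^2(a+1)$ and $p^2\nmid n$. So
\eqref{newton} gives $\val X_1=n/(p^2e)\notin\frac1e\Z$, a contradiction.
\end{proof}

\section{Deformation rings}\label{sec:def}

Fix a tame type $\tau$. We may assume that $\omega^{-1}\det\rhobar|_{I_p}$ is
the reduction of $\det\tau$. Otherwise there is no deformation of type $\tau$,
no presentation of $\tau$ is a shape of $\rhobar$, and $\muaut=0$. The
prescribed determinant is then $\epsilon\om^{a+2t}\lambda_w$, where
$w\in\OO^\times$ is a Teichm\"uller element independent of the presentation
$(a,t)$.

\subsection{Families of lattices}
A \emph{parameter} is a pair $(x,y)$ of integers in a finite extension of $E$,
with $xy=pw$ in case (ps) and $x=0$ otherwise.

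If $\rhobar$ has shape $(a,t)$, define $\bar y_0\in\kk$ as follows. For
irreducible $\rhobar$, put $\bar y_0=0$. For reducible $\rhobar$, write its
quotient character as $\omega^{t+a}\lambda_{\bar y_0}$. Its subcharacter is then
$\omega^{t+1}\lambda_{\bar w/\bar y_0}$. The two differ, so
$\bar y_0^2\ne\bar w$ if $a=1$.

\begin{prop}\label{lattices}
If no presentation of $\tau$ is a shape of $\rhobar$, then $\rhobar$ has no
potentially crystalline deformation of type $\tau$. Suppose instead that the
presentation $(a,t)$ is a shape of $\rhobar$. Up to isomorphism and extension of
scalars, the restrictions to $H$ of these deformations are then exactly the
modules $\om^t\otimes U_a(x,y)$, where $(x,y)$ is a parameter reducing to
$(0,\bar y_0)$.
\end{prop}

\begin{proof}
Take such a module $T$. By Proposition \ref{periods} and Lemma
\ref{kummer}(3), it is a $G$-stable lattice in a potentially crystalline
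representation with the required weights, type, and determinant. By
Propositions \ref{red} and \ref{irr} and Lemma \ref{kummer}, its reduction has
shape $(a,t)$. When reducible, the reduction is nonsplit and has the same
subcharacter and quotient as $\rhobar$.

These data determine it. An irreducible representation is determined by its
determinant and its restriction to inertia. For a character $\chi\ne1,\omega$
the space $H^1(G,\chi)$ is a line, and for $\chi=\omega$ the peu ramifi\'e
classes form a line. So $T$ is a deformation of $\rhobar$.

Conversely, let $T$ be a potentially crystalline deformation of type $\tau$, and
put $V=T[1/p]$. We enlarge $E$ freely. The representation $V$ is
indecomposable, since $\End_G(T)\otimes\kk$ embeds in $\End_G\rhobar$. Also, $J$
acts trivially on $\rhobar$. We claim that there are a presentation $(a,t)$ and
a parameter $(x,y)$ with $\bar x=0$ such that
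\begin{enumerate}
\item[(i)] $V|_H\cong\om^t\otimes U_a(x,y)[1/p]$, and
\item[(ii)] either $\bar y=0$, or $\omega^{t+a}\lambda_{\bar y}$ is a quotient
of $\rhobar$.
\end{enumerate}

\emph{Cases} (ps) \emph{and} (scal). Write $V\cong\om^t\otimes V_a(x,y)$. By
Proposition \ref{list}(2) we may choose the presentation so that $\bar x=0$, and
(ii) holds. As above, (ii) implies that $\bar y^2\ne\bar w$ if $a=1$, so
Proposition \ref{periods} gives (i). If $\rhobar$ is irreducible, neither $x$
nor $y$ is a unit, and any presentation will do.

\emph{Case} (cusp), $a\ge2$. By Proposition \ref{list}(3) we may choose the
presentation so that $V\cong\om^t\otimes V_a[\alpha:1]$ with $\alpha\in\OO$.
By Hensel's lemma, $P_a-\alpha Q_a$ has a root $y$ with $\bar y=\bar\alpha$.
This gives (i), and we are done if $\bar\alpha=0$. Otherwise the same argument
applies to the other presentation, with $w/\alpha$ in place of $\alpha$. The
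two characters so obtained in (ii) are $\omega^{t+a}\lambda_{\bar\alpha}$ and
$\omega^{t+1}\lambda_{\bar w/\bar\alpha}$. By (i), Proposition \ref{red}, and
the Brauer--Nesbitt theorem, they are the constituents of $\rhobar$. So one of
them is a quotient.

\emph{Case} (cusp), $a=1$. Write $V\cong\om^t\otimes V_1[\alpha:\beta]$ with
$\alpha,\beta\in\OO$ not both in $\mE$. The series $\beta P_1-\alpha Q_1$
reduces to the nonzero polynomial $\bar\beta y-\bar\alpha(1+y^2/\bar w)$. By
Weierstrass preparation, each root of this polynomial lifts to a root of the
series, for which (i) holds. If $\bar\alpha=0$, take the root $0$. Otherwise the
two roots have product $\bar w$. Again they give the two constituents of
$\rhobar$, one of which is a quotient. The claim is proved.

Scale the lattice $T'=\om^t\otimes U_a(x,y)$ so that it lies in $T$ but not in
$\mE T$. The map $T'/\mE T'\to\rhobar$ is nonzero. If it were not injective,
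then $\bar y\ne0$ and its image would be $\omega^{t+a}\lambda_{\bar y}$, by
Propositions \ref{red} and \ref{irr}. By (ii), $\rhobar$ would then have an
endomorphism of rank one. Hence $T'=T$.

It follows that $\rhobar$ has shape $(a,t)$ and that $\bar y=\bar y_0$. By Lemma
\ref{unique}, this determines the presentation except for irreducible $\rhobar$
in case (ps), where we were free to choose it.
\end{proof}

\subsection{The potentially crystalline rings}
Define $\Rcr$ in the same way as $R(2,\tau,\rhobar)$, using only the potentially
crystalline deformations.

\begin{thm}\label{rings}
If no presentation of $\tau$ is a shape of $\rhobar$, then $\Rcr=0$. Otherwise
$\Rcr$ is isomorphic to
\[
\Lambda=\begin{cases}
\OO[[x,y]]/(xy-pw)&\text{in case \textup{(ps)} with $\rhobar$ irreducible},\\
\OO[[y-y_0]]&\text{in all other cases},
\end{cases}
\]
where $y_0\in\OO$ lifts $\bar y_0$.
\end{thm}

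\begin{proof}
The first assertion is part of Proposition \ref{lattices}. Let the presentation
$(a,t)$ be a shape of $\rhobar$. In the ring $\OO[[y-y_0]]$, put $x=pw/y$ in
case (ps) and $x=0$ otherwise. The points of $\Lambda$ in finite extensions of
$E$ are then exactly the parameters reducing to $(0,\bar y_0)$.

By Proposition \ref{lattices}, $\rhobar$ has a potentially crystalline
deformation, so it is trivial on $J$. Moreover,
$\rhobar|_H\cong\omega^t\otimes U_a(0,\bar y_0)$ over an extension of $\kk$,
hence over $\kk$. As $\End_H\rhobar=\kk$, the representation $\rhobar|_H$ has a
profinite universal deformation ring $R_H$ \cite[Secs. 2, 7]{dSL}. The
tautological deformation over $\Rcr$ and the module $\om^t\otimes U_a(x,y)$ over
$\Lambda$ give maps
\[
\Rcr\longleftarrow R_H\longrightarrow\Lambda .
\]
We show that they are surjective and have the same kernel.

For surjectivity it suffices that each nonzero tangent vector of the target
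give a nontrivial deformation of $\rhobar|_H$ over $\kk[\delta]$. For $\Lambda$
this is Proposition \ref{red}(2) or \ref{irr}(2). For $\Rcr$, compactness shows
that the kernel of a map $\Rcr\to\kk[\delta]$ contains a finite intersection
$\mathfrak a$ of the primes defining $\Rcr$. The representation over
$\Rcr/\mathfrak a$ is a lattice in a finite sum of potentially crystalline
representations of type $\tau$. By Lemma \ref{kummer}(3), $J$ therefore acts
trivially on the deformation over $\kk[\delta]$. By Lemma \ref{kummer}(1), a
nontrivial such deformation stays nontrivial on $H$.

Let $\OO'$ be the integers of a finite extension of $E$, with maximal ideal
$\mathfrak m'$. A point $R_H\to\OO'$ is determined by the isomorphism class of
its representation. Indeed, an isomorphism between two lifts is residually
scalar, so after scaling it is congruent to $1$. It is then defined over
$\OO+\mathfrak m'$, a ring with residue field $\kk$.

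Proposition \ref{lattices} therefore says that the points defining $\Rcr$ and
the points of $\Lambda$ induce the same set of points of $R_H$. Both kernels
equal the intersection of the kernels of these points. For $\Rcr$ this is the
definition, and for $\Lambda$ it holds because $\Lambda$ is reduced and
$\OO$-flat.
\end{proof}

\begin{cor}
Theorems \ref{main-ps} and \ref{main-cusp} are true.
\end{cor}

\begin{proof}
A nilpotent operator commuting with a sum of two distinct characters is zero.
So for nonscalar $\tau$ the monodromy vanishes, and $R(2,\tau,\rhobar)=\Rcr$.
The rings $\kk[[y]]$ and $\kk[[x,y]]/(xy)$ have multiplicities $1$ and $2$.
\end{proof}

\subsection{Multiplicities}\label{sec:mult}
Let $n(\tau,\rhobar)$ be the number of presentations of $\tau$ that are shapes
of $\rhobar$. Call $(\tau,\rhobar)$ \emph{special} if $\tau=\om^t\oplus\om^t$
and $\rhobar\cong\bar\chi\otimes\smat{\omega}{*}{0}{1}$ with
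$\bar\chi|_{I_p}=\omega^t$.

\begin{prop}\label{mugal}
The multiplicity $\mugal(2,\tau,\rhobar)$ equals $n(\tau,\rhobar)+1$ if
$(\tau,\rhobar)$ is special, and $n(\tau,\rhobar)$ otherwise.
\end{prop}

\begin{proof}
By Theorem \ref{rings} and Lemma \ref{unique}, $\Rcr\otimes\kk$ has multiplicity
$n(\tau,\rhobar)$. Suppose that a deformation of type $\tau$ has monodromy
$N\ne0$. Then $\tau$ is scalar. The eigenvalues of $\varphi$ have ratio $p$, and
$\ker N$ is an admissible submodule of slope $0$. So the deformation is
$\chi\otimes\smat{\epsilon}{*}{0}{1}$ with $\chi|_{I_p}=\om^t$. Hence
$(\tau,\rhobar)$ is special, and the determinant forces $\chi$ to be the
Teichm\"uller lift of $\bar\chi$. This settles the nonspecial case.

Now let the pair be special, and put $R=R(2,\tau,\rhobar)$. By Kummer theory,
$H^1(G,\OO(1))$ has a basis $c_0,c_1$ with $c_0$ lifting the class of $\rhobar$.
Form the extension with class $c_0+bc_1$ over $\OO[[b]]$, and twist it by
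$\chi$. Its specializations have type $\tau$, since ordinary representations are
semistable \cite{PR}. They include all the deformations with $N\ne0$.

The resulting map $R\to\OO[[b]]$ is surjective. Indeed, a trivialization of the
family over $\kk[\delta]$ would preserve the subcharacter, as $\omega\ne1$, and
so would make $\bar c_0+\delta\bar c_1$ a multiple of $\bar c_0$. Thus $R$
embeds in $\Rcr\times\OO[[b]]$ and surjects onto each factor.

If $\Rcr=0$, we are done. Otherwise the two quotients of $R$ are distinct, since
the quotient character varies on the first and is constant on the second. The
cokernel of the embedding is then a proper quotient of $\OO[[b]]$, so has
dimension at most one. The kernel and cokernel of $\pi_E$ on it therefore have
the same length at each one-dimensional prime. The snake lemma gives
$\mugal=n(\tau,\rhobar)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
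We recall the definition of $\muaut$ from \cite[Sec. 2.1]{BM}. It is the sum of
integers $\mu_{r,s}(\rhobar)$ over the Jordan--H\"older factors
$\Sym^r\otimes\det^s$ of the reduction of the $\GL_2(\Zp)$-type $\sigma(\tau)$.
One has $\mu_{r,s}(\rhobar)=0$ unless
\[
\omega^{-s}\otimes\rhobar|_{I_p}\ \cong\ \mat{\omega^{r+1}}{*}{0}{1}
\quad\text{or}\quad\omega_2^{r+1}\oplus\omega_2^{p(r+1)} .
\]
In these cases $\mu_{r,s}(\rhobar)=1$, with two exceptions, both for $\rhobar$ a
twist of $\smat{\omega}{*}{0}{1}$. The value is $0$ if $r=0$ and $\rhobar$ is
tr\`es ramifi\'e, and it is $2$ if $r=p-1$ and $\rhobar$ is peu ramifi\'e.

In our three cases, $\sigma(\tau)$ is a principal series, cuspidal, or twisted
Steinberg representation of $\GL_2(\F_p)$. Their reductions are listed in
\cite[Lem. 3.1.1]{CDT}. In our notation, there is one factor
$\Sym^{p-1-a}\otimes\det^{t+a}$ for each presentation $(a,t)$.

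For $(r,s)=(p-1-a,t+a)$, the two forms displayed above are those in the
definition of shape $(a,t)$. So for a nonspecial pair this factor contributes
$1$ if $\rhobar$ has shape $(a,t)$, and $0$ if not. For a special pair the single
factor contributes $2$ or $1$ respectively. The total agrees with Proposition
\ref{mugal}.
\end{proof}

\end{document}
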